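\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\dtime}{\mathsf{DTIME}}
\newcommand{\ntime}{\mathsf{NTIME}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\circsat}{\mathrm{CircuitSAT}}
\newcommand{\logcircsat}{\mathrm{log\hbox{-}CircuitSAT}}
\newcommand{\clique}{\mathrm{Clique}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\enc}[1]{\langle #1 \rangle}
\newcommand{\flog}[1]{\lfloor \log(#1) \rfloor}

\title{Superlinear Lower Bounds by Input Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Salamon and Wehar: if satisfiability of circuits with $m$ gates and $\log(m)$ inputs ($\logcircsat$) is decidable in essentially-linear time, then the exponential time hypothesis (ETH) is false and $k$-$\clique$ is decidable in essentially-linear time for every fixed $k$.
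The proof consists of one loop and one invariant.
The loop removes inputs from a circuit, and for a circuit with $m$ gates and $v$ inputs the quantity $2^{\eps v} \cdot m$ never increases.
The same loop turns a quasilinear time algorithm for $\logcircsat$ into a $2^{O(\sqrt{v \log(v)})} \cdot \poly(m)$ time algorithm for $\circsat$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Exhaustive search decides the satisfiability of a circuit with $m$ gates and $\log(m)$ inputs in roughly quadratic time.
This problem, called $\logcircsat$, arose in the study of limited nondeterminism and parameterized complexity~\cite{BG93,ADF95}.
Salamon and Wehar~\cite{SW22} showed that reducing the exponent from two to nearly one would have effects far beyond the problem itself.
It would yield subexponential algorithms for satisfiability, as well as nearly linear algorithms for finding cliques of any fixed size.
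Williams~\cite{Wil24} later developed this phenomenon into a general theory of self-improvement.

Both works derive a sequence of progressively better algorithms and then study how the exponents evolve along the sequence.
Our goal is a proof in which there is only one algorithm to analyze and there are no exponents to track.

\subsection{Our Contribution}

Throughout, algorithms are deterministic multitape Turing machines as in~\cite{SW22}, logarithms are binary, and $n$ is the input length.
We write $\Ot(t)$ for $O(t \cdot (\log(t))^c)$ with an unspecified constant $c$.
Time $\Ot(n)$ is called quasilinear.
A problem is decidable in essentially-linear time if it belongs to $\dtime(n^{\alpha})$ for every $\alpha > 1$, where the machine may depend on $\alpha$.

We reprove both parts of the main result of~\cite{SW22} at full strength.
An essentially-linear time algorithm for $\logcircsat$ implies that ETH is false (Theorem~\ref{thm:eth}) and that $k$-$\clique$ is decidable in essentially-linear time for each fixed $k$ (Theorem~\ref{thm:clique}).

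The idea is as follows.
We can always remove one input of a circuit by passing from $C(x,y)$ to $C(x,0) \vee C(x,1)$, which costs a factor of about $2$ in size.
A fast algorithm for $\logcircsat$, written as a circuit, removes $\log(m)$ inputs at once and costs a factor of only $m^{\eps}$.
\emph{This is a factor of $2^{\eps}$ per input, whatever the value of $m$.}
We may therefore keep removing inputs, and $v$ inputs cost a factor of $2^{\eps v}$ in total.

Lemma~\ref{lem:elim} and Theorem~\ref{thm:speedup} make this precise, and the two consequences follow by substituting the parameters of a formula and of a graph.
The only outside result that we need is the classical simulation of Turing machines by circuits, on which the earlier proofs also rely.
We use no limited nondeterminism classes, no translation or padding lemmas, no recurrence or limit of exponents, and no Sparsification Lemma.

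Because our algorithm is a single loop, the number of iterations may grow with the input at no extra effort.
Theorem~\ref{thm:quasi} uses this to address a question from~\cite{SW22}.
It is not needed for the main result.

\section{Background}

\subsection{Exponential Time Hypothesis}

ETH~\cite{IP01} asserts that for some $\delta > 0$, satisfiability of $3$-CNF formulas with $v$ variables is not decidable in $\poly(n) \cdot 2^{\delta v}$ time.
Two preprints from October 2026 refute ETH unconditionally~\cite{Ope26,Cla26}.
We make no use of them.
As far as we know, they give neither essentially-linear time algorithms for every $k$-$\clique$ problem nor an algorithm for general circuits that is subexponential in the number of inputs (see~\cite{LV26} for hypotheses that remain open).
We derive both from the assumption on $\logcircsat$.

The Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH90} asserts that CNF satisfiability is not decidable in $O(2^{n^{1-\delta}})$ time for any $\delta > 0$.
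It is consistent with the new algorithms and has been proposed as a replacement for ETH~\cite{MIT26}.

\subsection{Earlier Speed-up Arguments}

Paturi and Pudl\'ak~\cite{PP10} amplified the success probability of a $\circsat$ algorithm by writing the algorithm as a circuit and treating that circuit as a new instance.

Salamon and Wehar~\cite{SW22} introduced classes $\mathsf{DTIWI}(t(n),w(n))$ with a time bound and a witness bound.
From a translation lemma and a padding lemma they showed by induction that if $\log(n)$ witness bits can be handled in time $n^{\alpha}$, then $(1 + \alpha + \dots + \alpha^k)\log(n)$ bits can be handled in time $n^{\alpha^{k+1}}$.
Two further speed-up theorems extract the limiting behavior.
One leads to $k$-$\clique$, and the other leads to ETH by way of the Sparsification Lemma~\cite{IPZ01}.

Williams~\cite{Wil24} worked directly with circuits, and also treated counting, quantified, randomized, and non-uniform variants.
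Among other results, he showed that if $\circsat$ is decidable in $c^v + m^{1+\eps}$ time for a fixed $c$ and all $\eps > 0$, then it is decidable in $(1+\eps)^v + m^{1+\eps}$ time for all $\eps > 0$.
In particular, a bound in terms of inputs rather than gates is already known.
His argument repeatedly converts the best algorithm obtained so far into a circuit in order to obtain a better algorithm, and follows the resulting exponents to their limit.\footnote{We summarize the method of this proof from memory. None of our arguments depends on the summary.}

The step in Lemma~\ref{lem:elim}, in which a satisfiability algorithm becomes a circuit with some inputs left free, comes from this line of work.
Our contribution is the way that it is repeated and analyzed.
We convert only one fixed machine into circuits, let the current circuit determine how many inputs to remove, and bound the whole process with one non-increasing quantity.

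\subsection{Boolean Circuits}

A circuit is a topologically ordered list of gates, one of which is marked as the output.
A gate is an input, a constant, a NOT, or a binary AND or OR.
The size $m$ counts all gates, so the number $v$ of inputs is at most $m$.
We write $\enc{C}$ for a self-delimiting binary encoding of the list, whose length is $\Theta(m \cdot \log(m))$ and at least $m$.
Replacing input gates by constants preserves the size and takes quasilinear time.

We take $\logcircsat$ to be the satisfiability problem for circuits with $v \leq \log(m)$.
One could instead require exactly $\log(m)$ inputs, leave inputs out of the gate count, or use another complete basis of bounded fan-in.
These versions reduce to one another in quasilinear time, with $m$ changing by a constant factor, by substituting gates locally and adding unused gates and inputs.

\subsection{From Turing Machines to Circuits}

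We use the Pippenger--Fischer simulation in its usual constructive form.

\begin{theorem}[\cite{PF79,Coo88}]\label{thm:circuits}
Let $\alpha \geq 1$ be rational, and let $L \subseteq \{0,1\}^{*}$ be decidable in $\Ot(n^{\alpha})$ time.
Given $1^n$, we can print in $\Ot(n^{\alpha})$ time a circuit with $n$ inputs that accepts exactly $L \cap \{0,1\}^n$.
\end{theorem}

We recall why the circuit can be printed this quickly.
By~\cite{PF79}, $L$ is decided in $\Ot(n^{\alpha})$ steps by a machine whose head movements depend only on $n$.
Run this machine on $0^n$, and store alongside the state and each tape cell the indices of the gates that compute its contents on a general input.
Each step prints one copy of a fixed circuit for the transition function and updates a constant number of $O(\log(n))$-bit indices.

\section{Size-Input Trade-offs}

We first show how to remove one block of inputs, and then we repeat the operation.

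\subsection{Eliminating a Block of Inputs}

\begin{lemma}[Elimination Lemma]\label{lem:elim}
Let $\alpha \geq 1$ be rational, and suppose that $\logcircsat$ is decidable in $\Ot(n^{\alpha})$ time.
Given a circuit $C$ of size $m \geq 2$ with $v > \log(m)$ inputs, we can compute in $\Ot(m^{\alpha})$ time an equisatisfiable circuit $C'$ with $v - \flog{m}$ inputs.
The size of $C'$ is at least $m$ and at most $\Ot(m^{\alpha})$.
\end{lemma}

\begin{proof}
Let $Q$ be the language of strings $\enc{D}x$ such that fixing the first $|x|$ inputs of the circuit $D$ to the bits of $x$ leaves a satisfiable instance of $\logcircsat$.
We decide $Q$ in $\Ot(n^{\alpha})$ time by making the substitution and running the assumed algorithm.

Given $C$, use Theorem~\ref{thm:circuits} to print a circuit for $Q$ on strings of length
\[
  |\enc{C}| + v - \flog{m} = O(m \cdot \log(m)).
\]
Fix its first $|\enc{C}|$ inputs to the bits of $\enc{C}$, and call the result $C'$.
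For every $x$ of length $v - \flog{m}$, we have
\[
  C'(x) = 1 \iff \enc{C}x \in Q \iff (\exists y \in \{0,1\}^{\flog{m}}) \; C(x,y) = 1.
\]
Hence $C'$ is satisfiable exactly when $C$ is.
The construction takes $\Ot(m^{\alpha})$ time, which also bounds the size of $C'$.
Finally, the fixed inputs alone contribute $|\enc{C}| \geq m$ gates.
\end{proof}

\subsection{The Speed-up Theorem}

\begin{theorem}[Speed-up Theorem]\label{thm:speedup}
Let $\eps > 0$, and suppose that $\logcircsat \in \dtime(n^{\alpha})$ for some rational $\alpha$ with $1 < \alpha < 1 + \eps$.
Then satisfiability of circuits of size $m$ with $v$ inputs is decidable in time
\[
  O\bigl((2^{\eps v} \cdot m)^{1+\eps}\bigr).
\]
\end{theorem}

\begin{proof}
Since $\alpha < 1 + \eps$, there is a constant $m_0 \geq 2$ such that for all $m \geq m_0$, the circuit $C'$ from Lemma~\ref{lem:elim} has size at most
\[
  (m/2)^{\eps} \cdot m \leq 2^{\eps \flog{m}} \cdot m.
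\]
Add unused gates to the given circuit $C$, if necessary, so that its size is at least $m_0$.
Then run the following loop, where $m$ and $v$ refer to the current circuit.
\begin{quote}
While $v > \log(m)$, replace $C$ by $C'$.\\
Afterwards, apply the $\logcircsat$ algorithm to $C$.
\end{quote}

Each round preserves satisfiability and keeps $m \geq m_0$.
It lowers $v$ by $\flog{m}$ and multiplies $m$ by at most $2^{\eps \flog{m}}$.
Therefore
\[
  2^{\eps v} \cdot m \quad \text{never increases.}
\]
Let $B$ be the initial value of this quantity.
Every circuit that appears has size at most $B$, so each round and the final call take $\Ot(B^{\alpha})$ time.
Each round removes at least one of the at most $\log(B)/\eps$ inputs.
The total time is thus $\Ot(B^{\alpha})$, which is $O(B^{1+\eps})$.
\end{proof}

\begin{remark}
The blocks removed by the loop may grow geometrically, like the terms of the sum $1 + \alpha + \dots + \alpha^k$ in~\cite{SW22}.
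The invariant saves us from having to compute them.
For a single fixed $\alpha$, the earlier analyses bring the coefficient of $v$ in the exponent down to about $\alpha - 1$, while ours gives about $\alpha(\alpha - 1)$.
Both tend to zero with $\alpha - 1$, so nothing is lost in the main result.
\end{remark}

\section{Superlinear Conditional Lower Bounds}

If $\logcircsat$ is decidable in essentially-linear time, then Theorem~\ref{thm:speedup} applies for every $\eps > 0$.
It remains only to write formulas and graphs as circuits.

\subsection{ETH-hardness}

\begin{theorem}\label{thm:eth}
Suppose that $\logcircsat$ is decidable in essentially-linear time.
Then for every $\delta > 0$, $\circsat$ is decidable in $\poly(n) \cdot 2^{\delta v}$ time, where $v$ is the number of inputs.
In particular, ETH is false.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:speedup} with $\eps(1+\eps) \leq \delta$.
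A $3$-CNF formula with $v$ variables can be written in polynomial time as a circuit with $v$ inputs.
\end{proof}

Since $v \leq m$, this includes the $\poly(n) \cdot 2^{\delta m}$ bound for $\circsat$ from~\cite{SW22}.

\subsection{Hardness for k-Clique}

As in~\cite{SW22}, a simple graph with $p$ vertices and $e$ edges is encoded by listing them, so that $n = \Theta((p+e) \cdot \log(p))$.
(An adjacency matrix can be converted to this form in quasilinear time.)

\begin{theorem}\label{thm:clique}
Suppose that $\logcircsat$ is decidable in essentially-linear time.
Then so is $k$-$\clique$, for every fixed $k$.
\end{theorem}

\begin{proof}
We may assume that $k \geq 2$.
Vertices are named by strings of $\ell = \lceil \log(p) \rceil$ bits.
Consider the circuit on inputs $u_1, \dots, u_k \in \{0,1\}^{\ell}$ given by
\[
  \bigwedge_{1 \leq i < j \leq k} \;\; \bigvee_{(a,b) \,:\, \{a,b\} \text{ is an edge}} (u_i = a \;\wedge\; u_j = b).
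\]
The graph has no loops, so this circuit is satisfiable exactly when there is a $k$-clique.
It has size $O(n)$, and we can print it in $\Ot(n)$ time by scanning the edge list once for each pair $i < j$.
It has $k\ell \leq k \cdot \log(n) + O(1)$ inputs, so Theorem~\ref{thm:speedup} decides it in time
\[
  O\bigl(n^{(1+\eps k)(1+\eps)}\bigr).
\]
For fixed $k$, we can make this exponent arbitrarily close to $1$ by taking $\eps$ small.
\end{proof}

This completes the proof of the main result.

\subsection{Quasilinear Time and SH}

Salamon and Wehar asked whether their speed-up can be iterated a non-constant number of times.
They speculated that an $O(n \cdot \log(n))$ time simulation of $\log(n)$ witness bits would then place $\ntime(n)$ within $\dtime(2^{\sqrt{n}})$.
Our loop gives a result of this kind, with the assumption stated for $\logcircsat$ and with an additional factor of $O(\sqrt{\log(n)})$ in the exponent.

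\begin{theorem}\label{thm:quasi}
Suppose that $\logcircsat$ is decidable in quasilinear time.
Then satisfiability of circuits of size $m$ with $v \geq 2$ inputs is decidable in $2^{O(\sqrt{v \log(v)})} \cdot \Ot(m)$ time.
In particular, $\ntime(n) \subseteq \dtime(2^{O(\sqrt{n \log(n)})})$ and SH is false.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:elim} with $\alpha = 1$, there is a constant $c$ such that a round applied to a circuit of size $r \geq 4$ multiplies the size by at most $(\log(r))^c$.
Let $s = \lceil \sqrt{v \log(v)} \rceil \geq 2$, add $2^s$ unused gates, and run the loop from Theorem~\ref{thm:speedup}.
Here $m$ and $v$ keep their initial values.

The size never decreases, so each round removes at least $s$ inputs and there are at most $v/s$ rounds.
A round takes place only when the current size $r$ satisfies $\log(r) < v$, so it multiplies the size by at most $v^c$.
Hence every circuit that appears has size at most
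\[
  (m + 2^s) \cdot v^{cv/s} \leq (m + 2^s) \cdot 2^{cs}.
\]
Each round and the final call take time quasilinear in this bound, which gives the stated running time.

For the last sentence of the theorem, note that a CNF formula of length $n$ and a nondeterministic computation of $O(n)$ steps can each be written in polynomial time as a circuit with $O(n)$ inputs.
\end{proof}

\section{Conclusion}

We have shown that the conditional lower bounds for $\logcircsat$ follow from one observation: a fast algorithm lowers the cost of removing an input from a factor of $2$ to a factor of $2^{\eps}$.
We close with two questions.

\begin{question}
Does Theorem~\ref{thm:speedup} hold for random access machines?
Salamon and Wehar raised the corresponding question for their theorem.
The obstacle in our proof is Theorem~\ref{thm:circuits}, for which we know no random access analogue.
\end{question}

\begin{question}
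Would an essentially-linear time algorithm for $\logcircsat$ already refute SH?
Theorem~\ref{thm:quasi} needs a stronger assumption, because its proof requires the size to grow very slowly in each round.
\end{question}

\end{document}
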